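# A short proof of strong convergence for the tail-respecting splitting scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aryasova, Kulyk and Pavlyukevich introduced a splitting scheme for SDEs with a superlinear $\kappa$-dissipative drift and Lévy noise with $p$ moments. They proved that it converges, with an explicit rate, in every $L^r$ with $r<p+\kappa-1$. We give a short self-contained proof under the same hypotheses. A single energy estimate yields both the moment bounds and the error bounds. The proof also attains their limiting convergence exponent and gives the optimal exponent for the maximal error.

## 1. Introduction

### Setting and theorem

Let $B$ be a Brownian motion in $\mathbb R^d$. Let $N$ be an independent Poisson random measure with intensity $\nu(dz)\,dt$, where $\nu$ is a Lévy measure on $\mathbb R^d$, and let $\tilde N$ be the compensated measure. Put
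$$Z_t=\int_0^t\!\!\int_{|z|\le1}z\,\tilde N(dz,ds)+\int_0^t\!\!\int_{|z|>1}z\,N(dz,ds),$$
and consider
$$dX_t=(A+a)(X_t)\,dt+b(X_t)\,dB_t+c(X_{t-})\,dZ_t,\qquad X_0=x\in\mathbb R^d. \tag{1}$$

Write $\langle y\rangle=1+|y|$. The hypotheses are those of [2], with constants $p,L,\varepsilon_0,\mu>0$, $\chi\ge0$ and $\kappa>1$.

- **(H1)** The functions $a,b,c$ are bounded and Lipschitz, and $\int_{|z|>1}|z|^p\,\nu(dz)<\infty$.
- **(H2)** $(y-v)\cdot(A(y)-A(v))\le L|y-v|^2$ for all $y,v$.
- **(H3)** $A\in C^2$, $|A'(y)|\le L\langle y\rangle^\chi$, and for all $y,v$
$$\varepsilon_0|v|\sum_{k=1}^d|A_k''(y)|\,|v_k|+v\cdot A'(y)v\le L|v|^2 .$$
- **(H4)** $y\cdot A(y)\le L-2\mu|y|^{\kappa+1}$ for all $y$.

Under (H1)–(H3), equation (1) has a unique global strong solution. This is classical: see [4], and add the large jumps by interlacing [1].

Let $\Phi_t$ be the flow of $\dot y=A(y)$. The *splitting scheme* with step $h$ is defined by $X^h_0=x$ and, for $t\in(kh,(k+1)h]$, $k\ge0$, by
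$$
\begin{aligned}
\bar X_t&=X^h_{kh},\\
Y_t&=\bar X_t+a(\bar X_t)(t-kh)+b(\bar X_t)(B_t-B_{kh})+c(\bar X_t)(Z_t-Z_{kh}),\\
X^h_t&=\Phi_{t-kh}(Y_t).
\end{aligned}
$$

Fix $T>0$ and let $0<h\le T$. The symbol $\lesssim$ hides a constant depending only on $A,a,b,c,\nu,T$ and the moment exponents. The constant never depends on $h$, $x$, $t$ or $R$.

**Theorem.** *Assume (H1)–(H3).*

**(a)** *For $0<q<p$,*
$$\mathbf E\sup_{t\le T}|X^h_t-X_t|^q\lesssim h^{\delta(q)}\langle x\rangle^p,\qquad \delta(q)=\min\Big\{\frac{p-q}{\chi},\ \frac q2,\ 1\Big\},$$
*where the first entry is omitted if $\chi=0$.*

*Assume also (H4), and put $p_*=p+\kappa-1$.*

**(b)** *For $V=X$ and for $V=X^h$, all $t\ge0$ and all $R>0$,*
$$\mathbf P(|V_t|>R)\lesssim \langle x\rangle^{p_*}R^{-p_*}.$$
*Consequently $\sup_{t\ge0}\mathbf E|V_t|^r\lesssim\langle x\rangle^r$ for $0<r<p_*$.*

**(c)** *For $p\le r<p_*$,*
$$\sup_{t\le T}\mathbf E|X^h_t-X_t|^r\lesssim h^{\gamma}\langle x\rangle^{p_*},\qquad
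\gamma=\begin{cases}\dfrac{p\,(p_*-r)}{(\chi+2)(\kappa-1)+\chi p},&p\le\chi+2,\\[3mm] \dfrac{p_*-r}{\kappa+\chi-1},&p>\chi+2.\end{cases}$$

### What was known

The scheme and the best previous results are due to Aryasova, Kulyk and Pavlyukevich [2]. They prove:

- the moment bounds in (b) (Theorems 1.2 and 1.3);
- part (a) with the supremum outside the expectation (Theorem 1.4);
- part (a) with the exponent $\min\{(p-q)/\chi,\ q/4,\ 1/2\}$ (Theorem 1.5);
- part (c) with any exponent strictly below $\gamma$ (Theorem 1.6, their main convergence theorem).

I know of no other proof of these results for the scheme. Theirs has two long parts.

The moment bounds are imported from Theorem 2.12 of Kulik and Pavlyukevich [6]. That is a main result of a separate paper, which develops Lyapunov and passage-time estimates for dissipative semimartingales.

For the error bounds, [2] conditions on the number and times of the large jumps. The error is split into seventeen terms between jumps and six at each jump. A three-component recursion is then solved, separately for well-spaced and for clustered jump times, and the result is summed over the Poisson law. The maximal error needs a second pass through this argument.

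### What is new

We replace both parts by one energy estimate, Lemma 1, applied to two differences.

1. **The process minus the deterministic flow.** The flow brings every point into the ball of radius $R$ in a time $u\asymp R^{1-\kappa}$. The lemma shows that the process strays a distance $R$ from the flow during that time with probability $\lesssim uR^{-p}$. This gives the tail $R^{-p_*}$.
2. **The scheme minus the solution.** The lemma uses a function that grows only like the $q$-th power of the error, so the large jumps are simply integrated against $\nu$. No conditioning or recursion is needed, and the supremum is inside the expectation from the start.

As by-products we obtain the better exponent in (a), which is optimal (Section 5), the endpoint tail bound in (b), and the endpoint exponent in (c). We do not treat the separate results of [2] on exponential moments in the purely Brownian case.

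**Credit and tools.** The flow bounds of Lemma 2, the Itô representation of the scheme and the final interpolation follow [2]; we prove them in full. Lemma 1 is in the spirit of stochastic Gronwall inequalities [9, 10]. Comparison with a flow that comes down from infinity appears in [3], and the use of short time windows to gain integrability appears in [8].

Besides Itô's formula and Gronwall's lemma, we use Lenglart's classical inequality [7]. It states that a locally square-integrable martingale $M$ with $M_0=0$ and predictable bracket $\langle M,M\rangle$ satisfies
$$\mathbf E\sup_{s\le t}|M_s|\le 3\,\mathbf E\langle M,M\rangle_t^{1/2}. \tag{2}$$

## 2. The energy estimate

An *Itô process with coefficients* $(\alpha,\beta,g)$ is a process of the form
$$dD_t=\alpha_t\,dt+\beta_t\,dB_t+\int_{|z|\le1}g_t(z)\,\tilde N(dz,dt)+\int_{|z|>1}g_t(z)\,N(dz,dt)$$
with predictable $\alpha,\beta,g$. Given $0<q\le p$ and $\varepsilon>0$, put
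$$m=\max\{q,2\},\qquad \theta=\frac qm=\min\Big\{\frac q2,1\Big\},\qquad \phi(u)=(\varepsilon+u)^\theta-\varepsilon^\theta .$$
On $[0,\infty)$ the function $\phi$ is smooth, increasing and concave, and $\phi(0)=0$. In particular it is subadditive. It also satisfies
$$u^\theta-\varepsilon^\theta\le\phi(u)\le u^\theta,\qquad u\phi'(u)\le\phi(u),\qquad \phi(v)\le\phi(u)+\phi'(u)(v-u). \tag{3}$$

**Lemma 1.** *Let $G$ be a predictable process with values in $[0,1]$. Let $H\ge0$ be a deterministic function that vanishes on $\{|z|\le1\}$, with $\int H^q\,d\nu<\infty$. Let $D$ be an Itô process with $D_0=0$ such that, with $Q_t=|D_{t-}|+G_t$,*
$$D_{t-}\cdot\alpha_t\le KQ_t^2,\qquad|\beta_t|\le KQ_t,\qquad|g_t(z)|\le K\big(Q_t|z|+H(z)\big).$$
*Put $\Gamma_t=\int_0^tG_s^m\,ds$. Then for $t\le T$,*
$$\mathbf E\sup_{s\le t}\big(|D_s|^q-\varepsilon^\theta\big)_+\lesssim\mathbf E\,\phi(\Gamma_t)+t\varepsilon^\theta+t\int H^q\,d\nu .$$
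*The constant depends on $K,q,T,\nu$ and the dimension, but not on $\varepsilon$.*

**Proof.** Set
$$S=|D|^m+\Gamma,\qquad F=\phi(S),\qquad F^*_t=\sup_{s\le t}F_s,\qquad w_t=\phi'(S_{t-}),\qquad I_t=\int_0^twQ^m\,ds .$$
We stop all processes and integrals when $|D|$ first exceeds $n$. Up to that time $w$ and $Q$ are bounded, so the expectations below are finite by (4). At the end we let $n\to\infty$ by monotone convergence.

Apply Itô's formula to $F$. The first-order martingale term is
$$M_t=\int_0^tmw|D_-|^{m-2}D_-\cdot\Big(\beta\,dB_s+\int_{|z|\le1}g(z)\,\tilde N(dz,ds)\Big).$$
The remaining terms are of three kinds.

- Since $\phi''\le0$, the $ds$-terms are at most a constant times
$$w\big(|D_-|^{m-2}Q^2+G^m\big)\le 2wQ^m.$$
- At a jump with $|z|\le1$ we have $|g|\le KQ|z|$. By the last inequality in (3) and Taylor's formula, the second-order remainder is at most
$$w\big(|D_-+g|^m-|D_-|^m-m|D_-|^{m-2}D_-\cdot g\big)\lesssim wQ^m|z|^2 .$$
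- At a jump with $|z|>1$, subadditivity and (3) bound the whole increment of $F$ by
$$\phi(|D_-+g|^m)\le|D_-+g|^q\lesssim Q^q|z|^q+H(z)^q .$$

Therefore
$$F_t^*\lesssim\sup_{s\le t}|M_s|+I_t+\int_0^t\!\!\int_{|z|\le1}wQ^m|z|^2\,dN+\int_0^t\!\!\int_{|z|>1}\big(Q^q|z|^q+H^q\big)\,dN. \tag{4}$$

By (3) we have $w|D_-|^m\le F_-$, and by concavity $w\le\phi'(\Gamma)$. These facts and (3) give
$$
\begin{aligned}
\langle M,M\rangle_t&\lesssim\int_0^t\big(w|D_-|^m\big)\big(wQ^m\big)\,ds\le F^*_tI_t,\\
Q^q&\le\varepsilon^\theta+\phi(Q^m)\le\varepsilon^\theta+F_-+wQ^m,\\
I_t&\lesssim\int_0^tF_s\,ds+\int_0^t\phi'(\Gamma_s)\,d\Gamma_s=\int_0^tF_s\,ds+\phi(\Gamma_t).
\end{aligned}
$$

Now take expectations in (4). By (2) and the first line, the martingale contributes at most $\frac12\mathbf EF_t^*$ plus a constant times $\mathbf EI_t$. The integrals $\int_{|z|\le1}|z|^2\,d\nu$ and $\int_{|z|>1}|z|^q\,d\nu$ are finite. Hence the second and third lines give
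$$\mathbf EF_t^*\lesssim\int_0^t\mathbf EF_s^*\,ds+\mathbf E\,\phi(\Gamma_t)+t\varepsilon^\theta+t\int H^q\,d\nu .$$
Gronwall's lemma and $F\ge(|D|^q-\varepsilon^\theta)_+$ finish the proof. ∎

## 3. The scheme solves the equation up to a small defect

From now on we assume (H1)–(H3).

**Lemma 2.** *For $0\le t\le T$,*
$$|\Phi_t(y)|\lesssim\langle y\rangle,\qquad|\Phi_t(y)-y|\lesssim t\langle y\rangle^{\chi+1},\qquad|\Phi_t'(y)-\mathrm{Id}|+|\Phi_t''(y)|\lesssim1\wedge t\langle y\rangle^\chi ,$$
*where primes denote derivatives in $y$.*

**Proof.** If a curve $v$ satisfies $v\cdot\dot v\le L|v|^2+f|v|$ for a constant $f\ge0$, then $|v_t|\le e^{Lt}(|v_0|+tf)$. By (H2) this applies to:

- $v=\Phi_t(y)$, with $f=|A(0)|$;
- $v=\Phi_t(y)-y$, with $f=|A(y)|\lesssim\langle y\rangle^{\chi+1}$;
- $v=\partial_i\Phi_t(y)$, with $f=0$.

This proves the first two bounds, and also $|\partial_i\Phi_t|\le e^{LT}$. The identity $\Phi_t'-\mathrm{Id}=\int_0^tA'(\Phi_s)\Phi_s'\,ds$ then gives the bound on $\Phi_t'-\mathrm{Id}$.

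Finally, $v=\partial_i\partial_j\Phi_t(y)$ satisfies
$$v_0=0,\qquad\dot v=A'(\Phi_t)v+\zeta,\qquad|\zeta_k|\le e^{2LT}|A_k''(\Phi_t)| .$$
Testing (H3) with the basis vectors shows that $|A_k''(y)|\lesssim\langle y\rangle^\chi$. So we may take $f\lesssim\langle y\rangle^\chi$, which gives $|v_t|\lesssim t\langle y\rangle^\chi$. Moreover, (H3) gives $v\cdot\dot v\le L|v|^2$ whenever $|v|\ge e^{2LT}/\varepsilon_0$. Hence also $|v_t|\le e^{3LT}/\varepsilon_0$. ∎

The defect of the scheme is measured by
$$G_t=1\wedge\big(h\langle\bar X_t\rangle^{\chi+1}+|Y_{t-}-\bar X_t|\big),\qquad H(z)=\mathbf 1_{|z|>1}\,|z|\,\big(1\wedge h|z|^\chi\big). \tag{5}$$

**Lemma 3.** *$X^h$ is an Itô process, and for all $t>0$ its coefficients satisfy*
$$|\alpha_t-(A+a)(X^h_{t-})|+|\beta_t-b(X^h_{t-})|\lesssim G_t,\qquad|g_t(z)-c(X^h_{t-})z|\lesssim G_t|z|+H(z).$$

**Proof.** For $t\in(kh,(k+1)h]$ write $\Psi=\Phi_{t-kh}$ and $y=Y_{t-}$, so that $X^h_{t-}=\Psi(y)$. Let $\bar a,\bar b,\bar c$ be the values of $a,b,c$ at $\bar X_t$. The flow is $C^2$, and Itô's formula on this step gives
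$$
\begin{aligned}
\beta_t&=\Psi'(y)\bar b,\qquad g_t(z)=\Psi(y+\bar cz)-\Psi(y),\\
\alpha_t&=A(X^h_{t-})+\Psi'(y)\bar a+\frac12\sum_{i,j}(\bar b\bar b^{\top})_{ij}\,\partial_i\partial_j\Psi(y)+\int_{|z|\le1}\big(g_t(z)-\Psi'(y)\bar cz\big)\,\nu(dz).
\end{aligned}
$$

Either $|y-\bar X_t|\ge1$, so that $G_t=1$, or $\langle y\rangle\le2\langle\bar X_t\rangle$. In both cases $1\wedge h\langle y\rangle^{\chi+1}\lesssim G_t$. Hence Lemma 2 gives, for $0\le s\le1$ and all $z$,
$$|\Psi'(y+s\bar cz)-\mathrm{Id}|+|\Psi''(y+s\bar cz)|\lesssim G_t+\mathbf 1_{|z|>1}\big(1\wedge h|z|^\chi\big).$$
Apply Taylor's formula, to first order for $g_t$ and to second order for the integrand in $\alpha_t$. It yields
$$|\alpha_t-A(X^h_{t-})-\bar a|+|\beta_t-\bar b|\lesssim G_t,\qquad |g_t(z)-\bar cz|\lesssim G_t|z|+H(z).$$
Finally, each $\sigma\in\{a,b,c\}$ is bounded and Lipschitz, so Lemma 2 gives
$$|\sigma(\bar X_t)-\sigma(X^h_{t-})|\lesssim1\wedge\big(|\bar X_t-y|+|y-\Psi(y)|\big)\lesssim G_t. \qquad ∎$$

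## 4. Proof of the theorem

### Distance from the flow

Let $V=X$ or $V=X^h$. In both cases the coefficients of $V$ satisfy
$$|\alpha_t-A(V_{t-})|+|\beta_t|\lesssim1,\qquad|g_t(z)|\lesssim|z|. \tag{6}$$
For $X^h$ this follows from Lemma 3, because $G\le1$ and $H(z)\le|z|$.

Fix $s\ge0$ and move the time origin to $s$. By (6) and (H2), the process $D_t=V_{s+t}-\Phi_t(V_s)$ satisfies the hypotheses of Lemma 1 with $G\equiv1$ and $H\equiv0$. Take $q=p$ and $\varepsilon=1$, so that $\phi(\Gamma_u)=\phi(u)\le u$. We obtain, uniformly in $s$,
$$\mathbf E\sup_{t\le u}\big(|V_{s+t}-\Phi_t(V_s)|^p-1\big)_+\lesssim u,\qquad0\le u\le T. \tag{7}$$
Taking $s=0$ and $u=T$, and using Lemma 2, we get
$$\mathbf E\rho^p\lesssim\langle x\rangle^p,\qquad\text{where }\rho=\sup_{t\le T}\langle X^h_t\rangle. \tag{8}$$

### Proof of (a)

By Lemma 3, (H1) and (H2), the process $D=X^h-X$ satisfies the hypotheses of Lemma 1 with $G$ and $H$ as in (5). Take $\varepsilon=h$ and use $\phi(u)\le u^\theta$:
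$$\mathbf E\sup_{t\le T}|X^h_t-X_t|^q\lesssim h^\theta+\int H^q\,d\nu+\mathbf E\,\Gamma_T^\theta. \tag{9}$$

The exponent $\delta=\delta(q)$ satisfies $\delta\le\theta\le q$ and $q+\delta\chi\le p$. In particular $h^\theta\lesssim h^\delta$, and $(1\wedge u)^q\le u^\delta$ for all $u\ge0$. Hence
$$\int H^q\,d\nu\le h^\delta\int_{|z|>1}|z|^{q+\delta\chi}\,\nu(dz)\lesssim h^\delta .$$

Next, $\mathbf E\big(1\wedge|Y_t-\bar X_t|^2\big)\lesssim h$. Indeed, a given step contains a jump with $|z|>1$ with probability $\lesssim h$, and the remaining part of $Y_t-\bar X_t$ has second moment $\lesssim h$. Since $m\ge2$,
$$\Gamma_T\lesssim\big(1\wedge h\rho^{\chi+1}\big)^m+\int_0^T\big(1\wedge|Y_t-\bar X_t|^2\big)\,dt .$$
Raise this to the power $\theta=q/m\le1$. Jensen's inequality, (8) and $\delta(\chi+1)\le p$ give
$$\mathbf E\,\Gamma_T^\theta\lesssim h^\delta\,\mathbf E\rho^{\delta(\chi+1)}+h^\theta\lesssim h^\delta\langle x\rangle^p .$$
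Thus all three terms in (9) are $\lesssim h^\delta\langle x\rangle^p$. ∎

### Proof of (b)

Put $u(R)=R^{1-\kappa}/(\mu(\kappa-1))$. By (H4) we can fix $R_0$ so large that
$$R_0^p\ge2,\qquad u(R_0)\le T,\qquad y\cdot A(y)\le-\mu|y|^{\kappa+1}\ \text{ for }|y|\ge R_0.$$
As long as $|\Phi_t(y)|\ge R_0$, we then have
$$\frac d{dt}|\Phi_t(y)|^{1-\kappa}\ge\mu(\kappa-1).$$
So for $R\ge R_0$, every trajectory enters the ball $\{|y|\le R\}$ by time $u(R)$, and no trajectory leaves it.

Let $t\ge0$ and $R\ge R_0\langle x\rangle$, and put $s=(t-u(R))_+$. Either $t-s=u(R)$, or $s=0$ and $|V_s|=|x|\le R$. In both cases $|\Phi_{t-s}(V_s)|\le R$. By (7) and Markov's inequality,
$$\mathbf P(|V_t|>2R)\le\mathbf P\big(|V_t-\Phi_{t-s}(V_s)|>R\big)\lesssim\frac{u(R)}{R^p-1}\lesssim R^{-p_*}.$$
For levels below $2R_0\langle x\rangle$ the claimed tail bound is trivial. The moment bound follows by integrating the tail of $|V_t|/\langle x\rangle$. ∎

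### Proof of (c)

Let $0<q<p\le r<p_*$ and $t\le T$. Parts (a) and (b) give, for every $R>0$,
$$\mathbf P\big(|X^h_t-X_t|>R\big)\lesssim\langle x\rangle^{p_*}\min\big\{h^{\delta(q)}R^{-q},\,R^{-p_*}\big\}.$$
Integrate against $rR^{r-1}\,dR$, splitting the integral at $R=h^{-\delta(q)/(p_*-q)}$. This gives
$$\mathbf E|X^h_t-X_t|^r\lesssim\langle x\rangle^{p_*}\,h^{\delta(q)(p_*-r)/(p_*-q)}.$$

Since $|A(y)|\lesssim\langle y\rangle^{\chi+1}$, hypothesis (H4) forces $\chi\ge\kappa-1>0$. Therefore the following choices of $q$ lie in $(0,p)$.

- If $p\le\chi+2$, take $q=2p/(\chi+2)$. Then $\delta(q)=p/(\chi+2)$.
- If $p>\chi+2$, take $q=p-\chi$. Then $\delta(q)=1$.

In both cases $\delta(q)(p_*-r)/(p_*-q)=\gamma$. ∎

## 5. Two complements

Neither complement is needed for the theorem.

### The exponent in (a) is optimal

Under (H1)–(H3), no exponent larger than $\delta(q)$ is valid in general. We give one example for each entry of the minimum. In all three, $d=1$, $x=0$, $T=1$, $h=1/n$ and $a=0$.

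*The entry $(p-q)/\chi$.* Let $\chi>0$ and $p'>p$. Take $A(y)=-y(1+y^2)^{\chi/2}$, $b=0$, $c=1$ and $\nu(dz)=p'z^{-p'-1}\mathbf 1_{z>1}\,dz$. Then (H1)–(H4) hold with $\kappa=\chi+1$, and $|\Phi_t|\le(\chi t)^{-1/\chi}$.

Let $\tau$ be the first jump time and $J$ the size of that jump, which is independent of $\tau$. With probability at least $1/(2e)$, we have $\tau\le1$ and $\tau$ lies in the second half of a step. On this event $X_\tau=J$, while $|X^h_\tau|\le R_h:=(\chi h/2)^{-1/\chi}$. So for small $h$,
$$\mathbf E\sup_{t\le1}|X^h_t-X_t|^q\gtrsim R_h^q\,\mathbf P(J>2R_h)\gtrsim h^{(p'-q)/\chi}.$$
Here $p'>p$ is arbitrary.

*The entry $1$.* Take $A=b=0$, $c(y)=\cos y$, and let $\nu$ be the unit mass at $2$. With probability $h/(2e)$ there are exactly two jumps in $[0,1]$, both in the same step. On this event $X_1=2+2\cos2$, while $X^h_1=4$.

*The entry $q/2$.* Take $A=c=0$ and $b(y)=\cos y$. The scheme is then the Euler–Maruyama scheme, for which $h^{-1/2}(X_1^h-X_1)$ converges in law to a nonzero random variable [5]. Fatou's lemma gives $\mathbf E|X^h_1-X_1|^q\gtrsim h^{q/2}$ for small $h$.

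We do not claim that the exponent in (c) is optimal.

### The exact solution without (H2) and (H3)

Theorem 1.2 of [2], which is taken from [6], bounds the moments of $X$ assuming only (H1), (H4) and that $A$ is locally Lipschitz. Our argument covers this case by a scalar comparison.

The function $y\mapsto(1+|y|^2)^{1/2}$ has bounded first and second derivatives. By Itô's formula and (H4), the process $\xi=(1+|X|^2)^{1/2}$ therefore has coefficients satisfying
$$|\beta|\lesssim1,\qquad|g(z)|\lesssim|z|,\qquad\alpha\le\hat A(\xi_-),\qquad\text{where }\hat A(v)=C-C^{-1}|v|^{\kappa-1}v$$
and $C$ is a large constant. Let $V$ be the pathwise solution of
$$V_t=\xi_t+\int_0^t\big(\hat A(V_s)-\alpha_s\big)\,ds.$$
Since $\hat A$ is decreasing, $V$ is global, and $(\xi-V)'\le0$ almost everywhere on the set where $\xi\ge V$. Hence $|X|\le\xi\le V$.

The process $V$ satisfies (6) with $\hat A$ in place of $A$, and $\hat A$ satisfies (H2) and (H4). The proofs of (7) and (b) use nothing else about $V$ or the drift. So (b) holds for $V$, and therefore for $X$.

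## References

1. D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.
2. O. Aryasova, O. Kulyk and I. Pavlyukevich, *A tail-respecting splitting numerical scheme for Lévy-driven SDEs with superlinear drifts*, arXiv:2504.07255.
3. V. Bansaye, *Approximation of stochastic processes by non-expansive flows and coming down from infinity*, Ann. Appl. Probab. 29 (2019); arXiv:1511.07396.
4. I. Gyöngy and N. V. Krylov, *On stochastic equations with respect to semimartingales I*, Stochastics 4 (1980), 1–21.
5. J. Jacod and P. Protter, *Asymptotic error distributions for the Euler method for stochastic differential equations*, Ann. Probab. 26 (1998), 267–307.
6. A. Kulik and I. Pavlyukevich, *Moment bounds for dissipative semimartingales with heavy jumps*, Stochastic Process. Appl. 141 (2021); arXiv:2004.12449.
7. E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré Sect. B 13 (1977), 171–179.
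8. A. Moinat and H. Weber, *Local bounds for stochastic reaction diffusion equations*, Electron. J. Probab. 25 (2020); arXiv:1808.10401.
9. M. Scheutzow, *A stochastic Gronwall lemma*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 16 (2013); arXiv:1304.5424.
10. L. Xie and X. Zhang, *Ergodicity of stochastic differential equations with jumps and singular coefficients*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020), 175–229.
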